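# Nonsingular supersymmetric 4d-flat branes with independent tensions in six-dimensional supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that ungauged six-dimensional (1,0) supergravity has flat three-brane solutions with a compact transverse space, bounded curvature, nonconstant scalars and globally defined Killing spinors. The number of branes is arbitrary, and for three or more branes the positive tensions fill an open set. The construction saturates a sharp bound: bounded curvature forces the scalars to be constant if all sectional curvatures of their target space are less than $+2$ in Planck units. This bound excludes all noncompact symmetric targets, and with them the solutions previously proposed as nonsingular. For any number of hypermultiplets we give a complete quaternionic Kähler target which attains the bound, and we determine all of its nonsingular solutions with positive-tension branes. One of them is a smooth supersymmetric $Minkowski_4\times S^2$ vacuum with neither flux nor sources. All of them extend to exact solutions of a gauged supergravity with a symmetric target.

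## 1. Introduction

A three-brane in six dimensions can respond to its vacuum energy by curving the transverse space while its own world volume stays flat. This makes it a natural setting for the approach to the cosmological constant begun in [1]. For the idea to be useful, the transverse space should be compact and regular apart from the conical defects at the branes. Flatness should also not require a tuning of the tensions.

A sigma model can compactify the two extra dimensions [2, 3]. Randjbar-Daemi and Rubakov [4] found regular brane solutions of this kind for the $O(3)$ model, as did Lee and Papazoglou [5]. Ref. [4] also introduced the vorticity of a brane, the monodromy of the scalars around it. These solutions need a vanishing bulk cosmological constant, which ungauged supergravity would guarantee. Its target spaces are noncompact, however, and the simplest solutions end on a naked singularity [3, 6].

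Nair and Randjbar-Daemi [7] proposed to remove the singularity by using the modular function, as in the stringy cosmic string [8]. Their solution has two branes at the special points of the scalar field, a linear relation between the tensions, and only local Killing spinors. Kehagias and Mattheopoulou [9] extended it to other noncompact cosets, again with tuned tensions. They also state the usual view that the compact targets of [4, 5] are unavailable in supergravity.

In this paper we first show that no construction on a noncompact symmetric target can have bounded curvature, including that of [7]. The obstruction disappears exactly when the target is allowed a sectional curvature of $+2$. Supersymmetry fixes only the Ricci curvature of the hyperscalar manifold, and we show that a complete quaternionic Kähler manifold can contain a totally geodesic sphere with just this curvature. On such a target we find all the nonsingular solutions. Any number $k\ge3$ of branes can be placed at arbitrary points, subject only to
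$$
\sum_iT_i<4\pi M^4,\qquad T_j<\sum_{i\ne j}T_i\quad\text{for every }j,
$$
where $M$ is the six-dimensional Planck mass. Four supercharges are preserved globally. To our knowledge these are the first nonsingular compactifications on a surface induced by the scalars of an ungauged six-dimensional supergravity.

Regular solutions are known when a magnetic flux supports the transverse space. The Salam–Sezgin vacuum [10] has versions with many branes [11] and with supersymmetric branes [12]. These require a gauged R-symmetry and have constant hyperscalars. Turning on a hyperscalar in that model gives the singular solution of [13]. Guo, Pang, Samtleben and Sezgin [14] recently showed that diagonal gaugings of the R-symmetry admit $Minkowski_6$ vacua. We shall use such a gauging to connect our solutions with the Salam–Sezgin vacuum.

Several of our tools are borrowed. The obstruction is a Bochner argument of the Eells–Sampson type [15]. The targets are quaternionic Kähler quotients in the sense of Galicki [16], and for one hypermultiplet the target is a Pedersen–LeBrun metric [17]. The transverse metrics are the spherical cone metrics of Troyanov, Luo and Tian [18, 19], which Redi applied to flux compactifications [11].

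Section 2 contains the obstruction, the target spaces and the classification. Section 3 constructs the Killing spinors and the gauged solutions. Section 4 summarizes the results and their limitations.

## 2. The Solutions

We set $M=1$, except in formulae for tensions. The gravity and scalar part of the Lagrangian is
$$
e^{-1}\mathcal L=\tfrac12R-G_{ab}\,\partial_Mq^a\partial^Mq^b .\tag{1}
$$
The scalars take values in the product of $SO(n_T,1)/SO(n_T)$ with a quaternionic Kähler manifold. Supersymmetry allows any quaternionic Kähler manifold with the correct negative Einstein constant [20]. In the normalization (1), this is the constant for which $Sp(n,1)/Sp(n)\times Sp(1)$ has sectional curvatures between $-2$ and $-\frac12$. In this section no isometry of the target is gauged.

Let $\Sigma$ be a compact Riemann surface and let $\Sigma^\circ$ be the complement of finitely many points $p_i$. The fields are smooth on $\Sigma^\circ$. As in [4, 7], the scalars may return transformed by an isometry when continued around a loop. Four-dimensional Poincaré invariance excludes three-form flux and allows the metric
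$$
ds^2=e^{2W}\eta_{\mu\nu}dx^\mu dx^\nu+g,\qquad g=e^{\phi}\,dz\,d\bar z ,\tag{2}
$$
together with magnetic fields $B$ along $\Sigma$. We call a solution *nonsingular* if $W$ and the Gaussian curvature $K$ of $g$ are bounded on $\Sigma^\circ$. This allows delta function curvature at the branes, but no divergence as a brane is approached.

We shall twice use the following standard fact. A subharmonic function on $\Sigma^\circ$ which is bounded above extends subharmonically over the $p_i$, and is therefore constant.

The $\mu\nu$ Einstein equations give $\Delta_g e^{4W}=fB^2e^{4W}$, where $f>0$ is the gauge kinetic function. A nonsingular solution thus has $B=0$ and constant $W$, and we set $W=0$. The remaining equations say that $q$ is a harmonic map and that
$$
2\,q^*G=K\,g .\tag{3}
$$
A brane at $p_i$ is a point near which $\phi+2\alpha_i\log|z-p_i|$ is bounded. Its tension is
$$
T_i=2\pi M^4\alpha_i ,\tag{4}
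$$
and it has positive tension and lies at finite distance when $0<\alpha_i<1$.

### The obstruction

The first result needs no assumption about the form of the fields near the $p_i$.

**Theorem 1.** *Suppose that all sectional curvatures of the target are at most $2$. In a nonsingular solution with nonconstant scalars, $K$ is a positive constant. Moreover, $q$ is a totally geodesic immersion, and the target has sectional curvature $2$ on every plane tangent to its image. In particular, no such solution exists if all sectional curvatures are less than $2$.*

*Proof.* By (3), $K\ge0$, and $K$ is not identically zero. Where $K>0$, the map $q$ is a conformal harmonic immersion, and hence a minimal one. The induced metric $h=q^*G$ is single-valued, and the Gauss equation gives its curvature as
$$
K_h=\kappa-\tfrac12|\mathrm{II}|^2 .
$$
Here $\kappa$ is the sectional curvature of the target on the tangent plane and $\mathrm{II}$ is the second fundamental form. Since $h=\frac12Kg$, we also have $\frac12KK_h=K-\frac12\Delta_g\log K$. Therefore
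$$
\Delta_g\log K=K\left(2-\kappa+\tfrac12|\mathrm{II}|^2\right)\ \ge\ 0 .\tag{5}
$$
With the value $-\infty$ at the zeros of $K$, the function $\log K$ is subharmonic on all of $\Sigma^\circ$. It is bounded above, so it is constant. Equation (5) then gives $\kappa=2$ and $\mathrm{II}=0$. ∎

Symmetric spaces of noncompact type have $\kappa\le0$. The theorem therefore excludes nonsingular solutions with nonconstant scalars for all the targets of [7, 9], whatever the tensions and monodromies.

The singularity in [7] can be located directly. There $\tau-i\sim z^{-1/2}$ at infinity, so $Ke^{\phi}\sim|z|^{-3}$. The relation imposed on the tensions makes $e^\phi\sim|z|^{-4}$, and hence $K\sim|z|$ diverges. In addition, the condition $\beta>1$ of that paper puts one brane at infinite distance and makes the area infinite.

### The target spaces

We now show that the bound is attained in supergravity. Fix $n\ge1$. On $\mathbb H^{n+2}$, with quaternionic scalars acting from the right, define
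$$
\langle Z,Y\rangle=-\bar Z_0Y_0+\sum_{a=1}^{n+1}\bar Z_aY_a,\qquad 
\Lambda=\mathrm{diag}(i,2i,2i,0,\dots,0).\tag{6}
$$
Quaternionic hyperbolic space is $\{\langle Z,Z\rangle=-1\}/Sp(1)$, and $\Lambda$ generates a $U(1)$ group of its isometries. Let
$$
\mathcal N=\{\langle Z,Z\rangle=-1,\ \langle Z,\Lambda Z\rangle=0\},\qquad 
\mathcal M_n=\mathcal N/\big(U(1)\times Sp(1)\big).\tag{7}
$$
We write $G_0$ for the metric induced on $\mathcal M_n$ by $\mathrm{Re}\langle\,,\rangle$, and set $G=2G_0$.

Split $Z=Z'+Z''$, where $Z'$ contains the first three components. Use $Sp(1)$ to make $Z_0>0$, and write $Z_a=u_a+jv_a$ for $a=1,2$, with $u,v\in\mathbb C^2$. The constraints become
$$
Z_0^2=2(|u|^2-|v|^2),\qquad u_1v_1+u_2v_2=0,\qquad |u|^2-3|v|^2=1+|Z''|^2 .\tag{8}
$$
Thus $u$ never vanishes. In this gauge $U(1)$ acts by $u\to e^{i\theta}u$, so the action is free.

By the quotient theorem [16], $\mathcal M_n$ is a smooth quaternionic Kähler manifold of dimension $4n$. It has the same reduced scalar curvature as the parent space, so $G$ is correctly normalized for (1). It is complete, being the quotient of a closed submanifold of a complete manifold by a compact group. It is therefore an admissible target for $n$ hypermultiplets. Its $Sp(1)_R$ bundle is $\mathcal N/U(1)$, with connection $-\langle Z,dZ\rangle$.

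The points with $v=0$ and $Z''=0$ form a two-sphere
$$
S=\{Z=(\sqrt2,\ \hat y,\ 0):\ \hat y\in\mathbb C^2,\ |\hat y|=1\}/U(1).\tag{9}
$$
With $w=\hat y_2/\hat y_1$, its metric is
$$
G|_S=\frac{2\,dw\,d\bar w}{(1+|w|^2)^2},\tag{10}
$$
which has curvature $2$. The isometries $\mathrm{diag}(e^{i\theta},e^{i\theta},e^{i\theta},1,\dots,1)$ fix $S$ pointwise and rotate all its normal directions. Hence $S$ is totally geodesic.

The group $SU(2)$ acting on $(Z_1,Z_2)$ commutes with $\Lambda$ and rotates $S$. The map $Z\to jZj^{-1}$ reflects $S$. So every isometry of $S$ extends to $\mathcal M_n$.

**Lemma.** *The sectional curvatures of $(\mathcal M_n,G)$ are at most $2$, and the value $2$ occurs only at points of $S$.*

*Proof.* We show that the sectional curvature $\kappa_0$ of $G_0$ is at most $4$. Put $\xi=\Lambda Z$. From (8),
$$
d\equiv-\langle Z',Z'\rangle=1+|Z''|^2,\qquad r\equiv\langle\xi,\xi\rangle=2d+12|v|^2 .\tag{11}
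$$
There are three steps.

**1. The curvature formula.** The normal space of $\mathcal N$ is $Z\,\mathbb R\oplus\xi\,\mathrm{Im}\,\mathbb H$, and the tangent space to the group orbit is $Z\,\mathrm{Im}\,\mathbb H\oplus\xi\,\mathbb R$. Horizontal vectors are thus defined by $\langle Z,X\rangle=\langle\xi,X\rangle=0$.

Let $X,Y$ be horizontal fields. Differentiating these conditions on $Y$ shows that the non-horizontal part of the flat derivative $\partial_XY$ is
$$
Z\,\langle X,Y\rangle+\xi\,\langle X,\Lambda Y\rangle/r .
$$
Its normal component is the second fundamental form of $\mathcal N$, and its component along the orbit is O'Neill's tensor. For orthonormal $X,Y$, the formulae of Gauss and O'Neill [21] give
$$
\kappa_0=-1-3|\langle X,Y\rangle|^2+\frac{\Theta}{r},\qquad 
\Theta=m_X\cdot m_Y-|\mathrm{Im}\,c|^2+3(\mathrm{Re}\,c)^2 .\tag{12}
$$
Here $c=\langle X,\Lambda Y\rangle$, $m_X=\langle X,\Lambda X\rangle$, and the dot is the Euclidean product on $\mathrm{Im}\,\mathbb H$.

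**2. The form $\langle X,\Lambda Y\rangle$ has rank one.** Let $U\cong\mathbb H^3$ be the span of the first three coordinates. Complete the orthogonal vectors $Z',\xi\in U$ to an orthogonal basis of $U$ by a unit vector $e$. This vector is horizontal. Set $\mu=\langle e,\Lambda e\rangle$.

The $U$-component of a horizontal vector is a combination of $Z'$ and $e$. Also $\langle Z',\Lambda Z'\rangle=\langle Z',\Lambda e\rangle=0$. Hence
$$
\langle X,\Lambda Y\rangle=\bar a\,\mu\,b,\qquad a=\langle e,X\rangle,\quad b=\langle e,Y\rangle .\tag{13}
$$
In the basis $(Z',\xi,e)$ the matrix of $\Lambda|_U$ is
$$
\begin{pmatrix}0&r/d&0\\1&*&*\\0&*&\mu\end{pmatrix}.
$$
Regarded as a real linear map, it has a determinant of modulus $(r|\mu|/d)^4$. By (6) this equals $4^4$, so $|\mu|=4d/r$. Using (11),
$$
\frac{|\mu|^2}{r}=\frac{16d^2}{r^3}\le\frac2d\le2 .\tag{14}
$$
Equality throughout requires $v=0$ and $Z''=0$, which means that the point lies on $S$.

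**3. The estimate.** If $a=0$, then $\Theta=0$. Otherwise write $m_X=|\mu||a|^2\iota$, with $\iota$ a unit imaginary quaternion. Write also $b=at$ with $t=t_0+t_1\iota+t_\perp$, where $t_0,t_1$ are real and $t_\perp$ is orthogonal to $1$ and $\iota$. Then $c=m_Xt$ and $m_Y=\bar t\,m_Xt$, so that
$$
\Theta=|\mu|^2|a|^4\left(4t_1^2-2|t_\perp|^2\right)\le4|\mu|^2p^2,\qquad p\equiv|a||b|\le1 .
$$
Let $X^\perp,Y^\perp$ be the parts of $X,Y$ orthogonal to $e\,\mathbb H$. The Cauchy–Schwarz inequality gives $p+|X^\perp||Y^\perp|\le1$. Therefore
$$
|\langle X,Y\rangle|\ge p-|X^\perp||Y^\perp|\ge2p-1 .
$$
For $p\le\frac12$, equations (12) and (14) give $\kappa_0\le-1+8p^2\le1$. For $p\ge\frac12$ they give
$$
\kappa_0\le-1-3(2p-1)^2+8p^2=-4p^2+12p-4\le4 .
$$
The value $4$ requires equality in (14). ∎

### The classification

We need the following result [18, 19]. Let $0<\alpha_i<1$ for $i=1,\dots,k$. A compact Riemann surface has a conformal metric of curvature $1$, with deficit angles $2\pi\alpha_i$ at given points $p_i$, if and only if it is a sphere and one of the following holds:

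- $k=0$;
- $k=2$ and $\alpha_1=\alpha_2$;
- $k\ge3$ and
$$
\sum_i\alpha_i<2,\qquad \alpha_j<\sum_{i\neq j}\alpha_i\quad\text{for every }j.\tag{15}
$$

The metric is unique up to the conformal automorphisms which fix the $p_i$.

**Theorem 2.** *Consider ungauged (1,0) supergravity with hyperscalar manifold $\mathcal M_n$ and any number of tensor and vector multiplets. Place branes with $0<\alpha_i<1$ at arbitrary distinct points of $\Sigma$.*

*A nonsingular solution with nonconstant scalars exists if and only if $\Sigma$ is a sphere and the $\alpha_i$ fall into one of the three cases above. The metric and scalars are then unique up to the overall size, conformal automorphisms fixing the branes, and isometries of the target. The monodromy can be taken in $SU(2)$, and with this choice the solution preserves four supercharges globally.*

*Proof.* The tensor scalars have nonpositive sectional curvature. By the Lemma, the full target has $\kappa\le2$, with equality only on planes tangent to $\mathcal M_n$ at points of $S$.

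Theorem 1 now shows that the tensor scalars are constant, that $q$ maps into $S$, and that $K=1/L^2$ is constant. The result just quoted gives the necessity of the conditions and the uniqueness of $g$. By (3), $q$ is a local isometry from $g/2L^2$ to $S$. It is therefore fixed up to an isometry of $S$, and such isometries extend to $\mathcal M_n$.

Conversely, let $g$ be such a cone metric, scaled to have curvature $1/L^2$. Choose the coordinate $z$ so that there is no brane at infinity. The metric has a multivalued meromorphic developing map $w(z)$, in terms of which
$$
e^\phi=\frac{4L^2|w'|^2}{(1+|w|^2)^2}=\frac{4L^2}{|y|^4},\qquad y=(w')^{-1/2}(1,w).\tag{16}
$$
The doublet $y$ is holomorphic and has unit Wronskian. Under continuation around a loop, $w$ undergoes a rotation of the sphere, so $y$ is multiplied by a matrix in $SU(2)$. We take the hyperscalars to be
$$
Z=\big(\sqrt2,\ y/|y|,\ 0\big).\tag{17}
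$$
This is a holomorphic map into the totally geodesic sphere $S$, so it is harmonic. By (10) and (16), $q^*G=g/2L^2$, which is (3).

The norm of $dq$ is constant, so its flux through a small circle around a brane tends to zero with the radius. Thus no scalar source is needed at the branes. The statement about supersymmetry is proved in Section 3. ∎

Near $p_i$ we have $w\sim(z-p_i)^{1-\alpha_i}$ after a rotation. The monodromy around the brane is therefore conjugate to
$$
\mathrm{diag}\big(e^{i\pi\alpha_i},\,e^{-i\pi\alpha_i}\big).\tag{18}
$$
This is a non-abelian version of the vorticity of [4].

The area and the scalar energy per unit three-volume follow from the Gauss–Bonnet theorem:
$$
\mathrm{Area}=2\pi L^2\Big(2-\sum_i\alpha_i\Big),\qquad E_{\rm scalar}=4\pi M^4-\sum_iT_i .\tag{19}
$$
In [7] the modular group fixes the scalar energy, and a relation like the second one constrains the tensions. Here the scalar energy varies continuously with them, and only the inequalities (15) remain.

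For $k=0$ we have $w=z$, and the solution is a smooth $Minkowski_4\times S^2$. For $k=2$, with the branes moved to $0$ and $\infty$, we have $w=z^{1-\alpha}$. For $k=3$ the components of $y$ are hypergeometric functions [11].

Above the bound of Theorem 1, monodromy is not needed. Take $n=1$ and $\Lambda=\mathrm{diag}(i,3i,3i)$. The element $e^{\pi\Lambda}$ acts trivially on the hyperbolic space and $U(1)/\mathbb Z_2$ acts freely on the constraint surface, so the quotient is again smooth and complete. Its totally geodesic sphere is $Z=(\sqrt{3/2},\hat y/\sqrt2)$, with metric $dw\,d\bar w/(1+|w|^2)^2$. The bosonic equations are solved by
$$
w=z,\qquad e^\phi=\frac{L^2}{1+|z|^2}\prod_i|z-p_i|^{-2\alpha_i},\qquad\sum_i\alpha_i=1 .
$$
The curvature is bounded and the scalars are single-valued. This is a solution of the type found in [4], and it again has a linear relation among the tensions.

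## 3. Supersymmetry

In the backgrounds of Theorem 2 the variations of the tensorini and gaugini vanish identically. The remaining ones are [20, 22]
$$
\delta\psi_M=\nabla_M\epsilon-\langle Z,\partial_MZ\rangle\,\epsilon,\qquad 
\delta\zeta=\Gamma^M(\partial_MZ)^{h}\,\epsilon .\tag{20}
$$
The superscript $h$ denotes the horizontal part, and quaternions act on the $Sp(1)_R$ doublet $\epsilon$ as $2\times2$ matrices.

For (17) all these quaternions are complex numbers, so the matrices are diagonal. The two components of the doublet are conjugate to each other. It is therefore enough to keep one complex Weyl spinor, which we also call $\epsilon$.

Write $z=x^4+ix^5$, with $*dx^4=dx^5$, and use the frame $e^{\phi/2}dx^m$. The spin connection is $\omega^{45}=-\frac12{*d\phi}$. Since $y$ is holomorphic, (16) gives
$$
\hat y^\dagger d\hat y=\tfrac i2\,{*d}\log|y|^2=\tfrac i2\,\omega^{45},\qquad \hat y=y/|y| .\tag{21}
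$$
The left side is $\langle Z,dZ\rangle$. With $e=(0,-\bar{\hat y}_2,\bar{\hat y}_1,0)$, the horizontal part of $dZ$ is
$$
(dZ)^h=e\,\frac{y_1dy_2-y_2dy_1}{|y|^2}=e\,\frac{dz}{|y|^2}.\tag{22}
$$
The variations become
$$
\delta\psi=d\epsilon+\tfrac12\omega^{45}(\Gamma_{45}-i)\,\epsilon,\qquad
\delta\zeta\propto\Gamma_4(1+i\Gamma_{45})\,\epsilon .\tag{23}
$$
Both vanish for every constant spinor which satisfies
$$
\Gamma_{45}\,\epsilon=i\epsilon .\tag{24}
$$
This leaves four of the eight real supercharges.

It remains to check that these spinors are global. When the scalars have monodromy, the fermions must be patched with the same isometry, acting on the $Sp(1)_R$ bundle [23]. There are two places to examine.

1. **Around a brane.** The tangent frame is single-valued. The local section $Z$ of the $Sp(1)_R$ bundle returns as $RZ$, where $R\in SU(2)$ is the monodromy itself. No compensating $Sp(1)_R$ rotation arises. A spinor with constant components therefore has exactly the required periodicity, for every value of $\alpha_i$. Its norm is constant up to the brane.

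2. **At infinity.** Let $\tilde z=1/z$ and $\gamma=\arg(dz/d\tilde z)$, and let $\tilde y$ and $\tilde Z$ be defined as in (16) and (17) with the coordinate $\tilde z$. Then $y=(dz/d\tilde z)^{1/2}\tilde y$, and so
$$
Z=e^{\gamma\Lambda/2}\,\tilde Z\,e^{-i\gamma/2}.\tag{25}
$$
The first factor belongs to the $U(1)$ by which we have divided. The last is an $Sp(1)_R$ rotation, which multiplies $\tilde\epsilon$ by $e^{i\gamma/2}$. The change of tangent frame multiplies a spinor satisfying (24) by $e^{-i\gamma/2}$. The two phases cancel, so $\epsilon$ is also constant in the patch at infinity.

This completes the proof of Theorem 2. The additional $U(1)$ gauge field suggested in [6, 7] is not required.

### The gauged model

The same geometry gives solutions on the symmetric target $Sp(n+1,1)/Sp(n+1)\times Sp(1)$, if we gauge $\Lambda$ instead of dividing by it. This is a diagonal gauging of the R-symmetry, with gravitino charge $1$ and two hyperini of charge $2$.

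For one tensor multiplet and vanishing three-form, the bosonic Lagrangian is [14, 20]
$$
e^{-1}\mathcal L=\tfrac12R-\tfrac12(\partial\sigma)^2-2\,|(DZ)^h|^2-\tfrac14f(\sigma)F^2-\frac{2\,|\langle Z,\Lambda Z\rangle|^2}{f(\sigma)},\tag{26}
$$
where $DZ=dZ-A\Lambda Z$. The superscript $h$ now means the part orthogonal to $Z\,\mathbb H$. In (20), $dZ$ is replaced by $DZ$. For complex $Z$ write $\langle Z,\Lambda Z\rangle=-iC$. The gaugino variation is then proportional to
$$
\big(\tfrac12\Gamma^{MN}F_{MN}-2iC/f\big)\epsilon .
$$

**Theorem 3.** *Fix a constant dilaton $\sigma$ with $f(\sigma)>0$. For every cone metric (16) with $L^2\ge f/4$, the fields*
$$
Z=\big(\sqrt{1+s},\ \sqrt s\,\hat y,\ 0\big),\qquad A=\tfrac12\omega^{45},\qquad s=1-\frac{f}{4L^2}\tag{27}
$$
*solve the equations of (26) and preserve four supercharges globally.*

*Proof.* From (21) and (22),
$$
DZ=-iAZ+\sqrt s\,e\,\frac{dz}{|y|^2},\qquad C=1-s,\qquad B\equiv F_{45}=\frac1{2L^2}.
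$$
Hence $\langle Z,DZ\rangle=\frac i2\omega^{45}$, and the gravitino and hyperino variations again reduce to (23). The gaugino condition is $B=2C/f$, which is the formula for $s$. The tensorino variation vanishes because $\sigma$ is constant. The patching is unchanged, except that the first factor in (25) is now a gauge transformation.

We next check the field equations.

- The dilaton equation and the $\mu\nu$ Einstein equations both follow from $\frac12fB^2=2C^2/f$.
- The transverse Einstein equation is $K=s/L^2+fB^2$. It holds because $fB^2=2CB=(1-s)/L^2$.
- The Maxwell equation holds because $B$ is constant and the current, which is proportional to $\mathrm{Re}\langle\Lambda Z,(DZ)^h\rangle$, vanishes.
- The three-form equations are trivial because $F\wedge F=0$.
- For the hyperscalars, let $V_m$ be the frame components of $(DZ)^h$ and let $\mathcal D$ be the full covariant derivative. Their equation is $\mathcal D^mV_m=(2C/f)(\Lambda Z)^h\,i$. It follows from $V_5=V_4\,i$, the identity $\mathcal D_4V_5-\mathcal D_5V_4=-B\,(\Lambda Z)^h$, and $B=2C/f$. ∎

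In this model each brane also carries an Aharonov–Bohm flux $\pi\alpha_i$, as in [12]. By (19) the total flux is $B\cdot\mathrm{Area}+\pi\sum_i\alpha_i=2\pi$. Dirac quantization therefore holds for all the allowed tensions.

At $L^2=f/4$ the hyperscalars vanish, and we recover the Salam–Sezgin vacuum and its conical versions. As $L\to\infty$, $s\to1$ and (27) approaches (17). In this limit the scalars lie in $\mathcal M_n$, which is the space of $Minkowski_6$ vacua of (26).

## 4. Conclusion

We have shown that bounded transverse curvature is incompatible with nonconstant scalars in ungauged six-dimensional supergravity when all sectional curvatures of the target are below $+2$. The bound is sharp. It is attained by the complete quaternionic Kähler manifolds $\mathcal M_n$, on which the nonsingular solutions with positive-tension branes are exactly the spherical cone metrics. These solutions have finite area, any number of branes other than one, and four global supercharges. For three or more branes there is no linear relation among the tensions. Each solution also extends to a family in a gauged theory with a symmetric target.

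Our analysis is classical and at the two-derivative level. Since $n$ is arbitrary, the counting condition $n_H-n_V+29n_T=273$ for gravitational anomalies can be met. We have not, however, derived $\mathcal M_n$ from string theory or embedded (27) in one of the anomaly-free models of [14]. The size $L$ remains a modulus.

These results do not solve the cosmological constant problem. The global relation among the tensions has been replaced by the local relation (18) between the tension of each brane and its vorticity. Whether the vorticity can follow a change of tension is a dynamical question, raised in [4], which static solutions cannot answer.

## References

[1] V. A. Rubakov and M. E. Shaposhnikov, Phys. Lett. B125 (1983) 139.

[2] C. Omero and R. Percacci, Nucl. Phys. B165 (1980) 351.

[3] M. Gell-Mann and B. Zwiebach, Nucl. Phys. B260 (1985) 569.

[4] S. Randjbar-Daemi and V. Rubakov, hep-th/0407176.

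[5] H. M. Lee and A. Papazoglou, hep-th/0407208.

[6] A. Kehagias, hep-th/0406025.

[7] V. P. Nair and S. Randjbar-Daemi, hep-th/0408063.

[8] B. R. Greene, A. Shapere, C. Vafa and S.-T. Yau, Nucl. Phys. B337 (1990) 1.

[9] A. Kehagias and C. Mattheopoulou, arXiv:0710.4021.

[10] A. Salam and E. Sezgin, Phys. Lett. B147 (1984) 47.

[11] M. Redi, hep-th/0412189.

[12] H. M. Lee and A. Papazoglou, arXiv:0710.4319.

[13] S. L. Parameswaran, G. Tasinato and I. Zavala, hep-th/0509061.

[14] X. Guo, Y. Pang, H. Samtleben and E. Sezgin, arXiv:2607.21311.

[15] J. Eells and J. H. Sampson, Amer. J. Math. 86 (1964) 109.

[16] K. Galicki, Commun. Math. Phys. 108 (1987) 117; K. Galicki and H. B. Lawson, Math. Ann. 282 (1988) 1.

[17] H. Pedersen, Math. Ann. 274 (1986) 35; K. Galicki, Class. Quant. Grav. 8 (1991) 1529; C. P. Boyer, D. M. J. Calderbank, K. Galicki and P. Piccinni, math/0311145.

[18] M. Troyanov, Lecture Notes in Math. 1410 (1989) 296; Trans. Amer. Math. Soc. 324 (1991) 793.

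[19] F. Luo and G. Tian, Proc. Amer. Math. Soc. 116 (1992) 1119.

[20] J. Bagger and E. Witten, Nucl. Phys. B222 (1983) 1; H. Nishino and E. Sezgin, Phys. Lett. B144 (1984) 187; Nucl. Phys. B278 (1986) 353.

[21] B. O'Neill, *Semi-Riemannian Geometry*, Academic Press (1983).

[22] D. C. Jong, A. Kaya and E. Sezgin, hep-th/0608034.

[23] E. A. Bergshoeff, J. Hartong, T. Ortín and D. Roest, hep-th/0612072.
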